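# A short proof of the continuity and estimates of the Liouville heat kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andres and Kajino proved that the Liouville heat kernel on the plane is jointly continuous and positive, has a sub-Gaussian upper bound, and has an on-diagonal lower bound at almost every point. We give a short proof of all three results. Differentiating the occupation formula for a disc writes the semigroup as a harmonic function plus an explicit $L^2$ term. Harnack's inequality then gives the kernel, its continuity and the on-diagonal upper bound together, directly on the whole plane. The only estimates on the Liouville measure that we use are power bounds for the mass of discs. We also lower the logarithmic exponent in the lower bound from $18$ to $2$, and show that the threshold for the off-diagonal exponent is optimal.

## 1. Introduction

Fix $\gamma\in(0,2)$ and let $M$ be the Liouville measure of the massive Gaussian free field on $\mathbb R^2$; its definition is recalled in Section 6. By the construction of Garban, Rhodes and Vargas [GRV1, Theorem 2.7] (see also [Be1]), the following holds almost surely.

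**(T)** $M$ is a Radon measure with full support. It is the Revuz measure of a positive continuous additive functional $F$ of planar Brownian motion $W$. From every starting point, $F$ is defined and is almost surely strictly increasing and unbounded.

*Liouville Brownian motion* is $Y_t=W_{F^{-1}(t)}$. With $M$ fixed, write $\mathbf P_x,\mathbf E_x$ for its law and expectation from $x$, and put $P_tf(x)=\mathbf E_xf(Y_t)$.

**Theorem 1.** *Almost surely the following hold.*

**(a)** *There is a unique jointly continuous function $p:(0,\infty)\times\mathbb R^2\times\mathbb R^2\to(0,\infty)$ such that $\mathbf P_x(Y_t\in dy)=p_t(x,y)M(dy)$ for all $t,x$. It is symmetric in $x,y$. The process is irreducible, and $P_tf$ is continuous for every $t>0$ and every bounded Borel $f$.*

**(b)** *For every $\beta>\frac12(2+\gamma)^2$ and every bounded $U\subset\mathbb R^2$ there are $C,c>0$ such that*
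$$
p_t(x,y)\le C\,t^{-1}\log(1/t)\,\exp\Big(-c\Big(\frac{|x-y|^\beta\wedge1}{t}\Big)^{\frac1{\beta-1}}\Big)\tag{1}
$$
*for all $t\in(0,\frac12]$, $x\in\mathbb R^2$ and $y\in U$.*

**(c)** *For $M$-almost every $x$ and every $\eta>2$,*
$$
\lim_{t\downarrow0}\ t\,(\log(1/t))^{\eta}\,p_t(x,x)=\infty .
$$

### Previous results

Parts (a) and (b) are Theorems 1.1 and 1.2 of Andres and Kajino [AK]. Their Theorem 1.3 gives $p_t(x,x)\ge c\,t^{-1}(\log(1/t))^{-\eta}$ for small $t$, for almost every $x$ and $\eta>18$. Part (c) implies it.

A measurable kernel was first obtained in [GRV2]. Maillard, Rhodes, Vargas and Zeitouni [MRVZ] independently proved continuity and positivity on the torus by an eigenfunction expansion, along with a weaker form of (1). Berestycki [Be2] gives a concise account of the eigenfunction approach on bounded domains. Kigami [Ki2] treats a general class of time changes on cubes and carpets through Poincaré inequalities.

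On the plane, Yu [Yu] shortens the Faber–Krahn step of [AK], replaces its localisation step by an iteration, and obtains bounds at large distances. He still uses the continuity theorem, the Nash argument and the exit-time moments of [AK]. Finer results of other kinds appear in [DZZ, BW, BK, AKKM]. I know of no earlier proof of all three statements on the plane that is independent of [AK].

### What is new

The main contribution is the proof, which compares with that of [AK] as follows.

| Step | In [AK] | Here |
|---|---|---|
| Kernel, continuity, on-diagonal upper bound | Coupling for resolvents, Faber–Krahn and Nash inequalities, ultracontractivity, eigenfunction expansion, Laplace inversion | Identity (3) and Harnack's inequality |
| Passage to the whole plane | Exhaustion, with the localisation theorem of [GK] | Not needed |
| Exit times | Negative moments of multiplicative chaos along Brownian paths | One first-moment estimate |
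| Lower bound | Two-sided exit-time bounds and an almost-everywhere doubling estimate | Chebyshev's inequality for cutoff functions |

No result of [AK] and no general heat kernel theorem is used. The exponent in (c) and the optimality statement in Section 7 also appear to be new.

The argument is deterministic. Consider the following conditions, each required for every $R$, for all $|x|\le R$ and $0<r\le1$, with positive constants depending on $R$:
$$
M(B(x,r))\le Cr^\alpha,\tag{V$_+$}
$$
$$
M(B(x,r))\ge cr^b.\tag{V$_-$}
$$

**Theorem 2.** *Let $M$ be any measure satisfying* (T), *and* (V$_+$) *for some $\alpha>0$. Then* (a) *and* (c) *hold. If also* (V$_-$) *holds for some $b>1$, then the conclusion of* (b) *holds for every $\beta>b$.*

Sections 3–5 prove Theorem 2. Section 6 checks the volume bounds and so proves Theorem 1.

Several ingredients are borrowed. The truncation in Lemma 3 is in the spirit of the Brezis–Gallouet inequality [BG]. The use of analyticity for positivity follows [Ki1, Proposition 5.1.10]. Section 4 adapts the standard Barlow–Bass scheme for diffusions on fractals [Ba]; a related first-moment estimate is used in [AK] for the lower bound. Section 5 uses an adaptive dyadic partition as in [BS], and test functions of bounded energy as in [Ko].

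## 2. Standard facts on time changes

Until Section 6, assume (T) and (V$_+$). Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2=L^2(M)$. Constants $c,C>0$ may depend on $M$, on the exponents, and on the radius $R\ge1$ of the region considered. Set
$$
\Phi(t)=t^{-1}\log(1/t)\quad(t\le\tfrac12),\qquad \Phi(t)=\Phi(\tfrac12)\quad(t>\tfrac12).
$$
Then $\Phi$ is nonincreasing, $\Phi\ge1$, and $\Phi(t/2)\le4\Phi(t)$.

For an open disc $D$, let $\tau_D$ be the exit time of $Y$ from $D$. For $z\in D$, let $g_z$ be the Brownian Green function of $D$ with pole $z$, extended by zero. Thus $g_z=-\pi^{-1}\log|\varphi_z|$ on $D$, where $\varphi_z$ is a Möbius map of $D$ onto the unit disc with $\varphi_z(z)=0$.

We use three textbook consequences of (T).

**(S1)** $Y$ is a strong Markov process with continuous paths and infinite lifetime [FOT, Theorem A.2.12].

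**(S2)** On $L^2$ we have $P_t=e^{-tH}$ with $H\ge0$ self-adjoint. Every compactly supported Lipschitz function $\psi$ lies in the domain of $H^{1/2}$, and [FOT, Theorem 6.2.1]
$$
\|H^{1/2}\psi\|^2=\mathcal E(\psi):=\tfrac12\int|\nabla\psi|^2\,dx .
$$

**(S3)** For every disc $D$, every $z\in D$ and every measurable $f\ge0$,
$$
\mathbf E_z\int_0^{\tau_D}f(Y_s)\,ds=\int g_zf\,dM .
$$

We recall why (S3) has no exceptional points. Its left side is $\mathbf E_z\int_0^Tf(W_s)\,dF_s$, where $T$ is the exit time of $W$. The Revuz correspondence [FOT, Section 5.1] gives the equality for Lebesgue-almost every $z$. Each side, as a function $u$ of $z$, satisfies $Q_su\uparrow u$ as $s\downarrow0$, where $Q_s$ is the semigroup of Brownian motion killed outside $D$. Since $Q_s$ has a density, the two sides agree everywhere.

## 3. The kernel: proof of (a)

**Lemma 3.** *Let $D\subset B(0,R)$ be a disc. The map $z\mapsto g_z$ is continuous from $D$ to $L^2$. For all $z\in D$, $L\ge0$, $t>0$ and $q\in\{1,2\}$,*
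$$
\int(g_z-L)_+^q\,dM\le Ce^{-\pi\alpha L},\qquad \|He^{-tH}g_z\|^2\le C\Phi(t),\tag{2}
$$
*where $C$ does not depend on $D$.*

*Proof.* Since $D\subset B(z,2R)$, we have $g_z(y)\le\pi^{-1}\log^+(2R/|y-z|)$. Hence (V$_+$) gives $M\{g_z>s\}\le Ce^{-\pi\alpha s}$ for $s\ge0$. Integrating this tail gives the first bound.

In particular, $g_z\wedge L\to g_z$ in $L^2$ as $L\to\infty$, uniformly in $z$. The map $z\mapsto g_z\wedge L$ is continuous into $L^2$ by bounded convergence, so $z\mapsto g_z$ is too.

The function $g_z\wedge L$ is Lipschitz with compact support. By conformal invariance of the Dirichlet integral,
$$
\mathcal E(g_z\wedge L)=\frac12\int_{e^{-\pi L}}^1\frac{2\pi r\,dr}{(\pi r)^2}=L .
$$
Write $g_z=g_z\wedge L+(g_z-L)_+$. Apply the spectral theorem, with $\lambda e^{-t\lambda}\le(\lambda/t)^{1/2}$ on the first term and $\lambda e^{-t\lambda}\le1/t$ on the second:
$$
\|He^{-tH}g_z\|\le(L/t)^{1/2}+Ct^{-1}e^{-\pi\alpha L/2}.
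$$
Choose $e^{-\pi\alpha L}=t$ if $t\le\frac12$, and $L=0$ otherwise. ∎

The next proposition is the heart of the paper.

**Proposition 4.** *For every $t>0$ and $x\in\mathbb R^2$, the law of $Y_t$ under $\mathbf P_x$ has a density $k_t^x\in L^2$ with respect to $M$. The map $x\mapsto k_t^x$ is continuous into $L^2$, and $\|k_t^x\|^2\le C\Phi(t)$ for $|x|\le R$.*

*Proof.* Let $D=B(0,2R)$, $\tau=\tau_D$ and $K=\overline{B(0,R)}$. Let $f\ge0$ be continuous with compact support. For $z\in D$ we have $\mathbf E_z\tau=\int g_z\,dM<\infty$. By (S3) and the Markov property,
$$
\langle e^{-tH}g_z,f\rangle=\langle g_z,P_tf\rangle=\int_0^\infty\mathbf E_z[P_tf(Y_s);\,s<\tau]\,ds=\mathbf E_z\int_t^{t+\tau}f(Y_s)\,ds .
$$
Differentiate in $t$. The last integral has the bounded derivative $f(Y_{t+\tau})-f(Y_t)$, so we may differentiate under the expectation. With the strong Markov property at $\tau$, this gives, for **every** $z\in D$,
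$$
P_tf(z)=h(z)+\langle He^{-tH}g_z,f\rangle,\qquad h(z):=\mathbf E_z[P_tf(Y_\tau)].\tag{3}
$$

The point $Y_\tau$ is the exit point of ordinary Brownian motion. So $h$ is a Poisson integral of bounded nonnegative data, and is a nonnegative harmonic function in the classical sense. Average (3) over $K$ with respect to $M$, and use (2) and $\|P_tf\|\le\|f\|$:
$$
\inf_Kh\le M(K)^{-1/2}\|f\|+C\Phi(t)^{1/2}\|f\|\le C\Phi(t)^{1/2}\|f\| .
$$
Harnack's inequality and the gradient estimate give $\sup_K(h+|\nabla h|)\le C\inf_Kh$. Inserting this in (3), we get for $x,x'\in K$
$$
|P_tf(x)|\le C\Phi(t)^{1/2}\|f\|,
$$
$$
|P_tf(x)-P_tf(x')|\le C\big(\Phi(t)^{1/2}|x-x'|+t^{-1}\|g_x-g_{x'}\|\big)\|f\| .
$$
By splitting $f=f_+-f_-$, both bounds extend to all $f\in C_c(\mathbb R^2)$. This space is dense in $L^2$ and determines Radon measures. The first bound and the Riesz representation theorem therefore give the density $k^x_t$ and the bound on its norm. The second bound and Lemma 3 give its continuity in $x$. ∎

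**Continuity.** The semigroup property and symmetry give $k^x_{s+t}=e^{-tH}k_s^x$. Define
$$
p_t(x,y):=\langle k^x_{t/2},k^y_{t/2}\rangle=\langle k^x_\varepsilon,\,e^{-(t-2\varepsilon)H}k^y_\varepsilon\rangle\qquad(0<2\varepsilon<t).
$$
The first expression shows that $p_t$ is symmetric and nonnegative. The second shows that $p$ is jointly continuous and real-analytic in $t$, and that $p_t(x,x)$ is nonincreasing in $t$.

We have $p_t(x,\cdot)=P_{t/2}k^x_{t/2}=k_t^x$ almost everywhere, so $p$ is the transition density. It is unique because $M$ has full support. The definition and Proposition 4 also give
$$
p_{s+t}(x,y)=\int p_s(x,z)p_t(z,y)\,M(dz)\qquad\text{for all }x,y,\tag{4}
$$
$$
p_t(x,y)\le C\Phi(t)\qquad\text{for }|x|,|y|\le R.\tag{5}
$$

**Strong Feller property.** If $x_n\to x$, the probability densities $p_t(x_n,\cdot)$ converge pointwise to the probability density $p_t(x,\cdot)$. By Scheffé's lemma they converge in $L^1(M)$. So $P_tf$ is continuous for bounded Borel $f$.

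**Positivity.** We have $p_t(x,x)=\|k^x_{t/2}\|^2>0$. By (4), continuity and full support,
$$
p_s(x,z)>0\ \text{ and }\ p_t(z,y)>0\quad\Longrightarrow\quad p_{s+t}(x,y)>0 .
$$
Since $p_1>0$ near the diagonal, cutting the segment $[x,y]$ into short pieces gives $p_n(x,y)>0$ for some $n$. Given $t>0$, analyticity then provides $s\in(0,t)$ with $p_s(x,y)>0$. As $p_{t-s}(y,y)>0$, we conclude that $p_t(x,y)>0$. Irreducibility follows, and (a) is proved.

## 4. The upper bound: proof of (b)

Assume also (V$_-$), and fix $\beta>b$.

**Lemma 5.** *For $|x|\le R$, $0<\rho\le1$ and $t>0$,*
$$
\mathbf P_x(\tau_{B(x,\rho)}\le t)\le C\exp\big(-c(\rho^\beta/t)^{1/(\beta-1)}\big).
$$

*Proof.* Let $|y|\le R+1$ and $0<r\le\frac12$. Put $D=B(y,r)$, $A=B(y,r/2)$ and $m=M(A)$, so that $m\ge cr^b$. Consider the expected time spent in $A$,
$$
u(z)=\mathbf E_z\int_0^{\tau_D}1_A(Y_s)\,ds=\int_Ag_z\,dM .
$$
On $A$ we have $g_y\ge\pi^{-1}\log2>\frac15$, so $u(y)\ge m/5$. The first bound in (2), with $q=1$ and $e^{-\pi\alpha L}=r^b$, gives
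$$
\sup_Du\le Lm+Cr^b\le Cm\log(1/r).
$$
The Markov property at time $m/10$ gives $u(y)\le m/10+\mathbf P_y(\tau_D>m/10)\sup_Du$. Hence
$$
\mathbf P_y(\tau_D>m/10)\ge\frac{c}{\log(1/r)} .
$$
Given $\lambda\ge2^b$, take $r=\lambda^{-1/b}$. Then $\lambda m\ge c$, and so
$$
\mathbf E_ye^{-\lambda\tau_{B(y,r)}}\le1-c/\log\lambda\le e^{-c/\log\lambda}.
$$

To leave $B(x,\rho)$, the process must complete at least $\lfloor\rho/r\rfloor$ successive displacements of length $r$, each starting in $B(x,\rho)$. By the strong Markov property, and since $\beta>b$, there is $c_0>0$ with
$$
\mathbf E_xe^{-\lambda\tau_{B(x,\rho)}}\le\exp\Big(-c\,\frac{\lfloor\rho\lambda^{1/b}\rfloor}{\log\lambda}\Big)\le C\exp(-2c_0\rho\lambda^{1/\beta}).
$$
After enlarging $C$, the final bound also holds for $0<\lambda<2^b$. Thus for all $\lambda>0$,
$$
\mathbf P_x(\tau_{B(x,\rho)}\le t)\le C\exp(\lambda t-2c_0\rho\lambda^{1/\beta}).
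$$
Take $\lambda=(c_0\rho/t)^{\beta/(\beta-1)}$, for which $\lambda t=c_0\rho\lambda^{1/\beta}$. ∎

**Both points in a bounded set.** Let $|x|,|y|\le R$. By (5) we may assume $x\ne y$. Put $\rho=\frac12(|x-y|\wedge1)$. The discs $B(x,\rho)$ and $B(y,\rho)$ are disjoint, so (4) gives $p_t(x,y)\le I(x,y)+I(y,x)$, where
$$
I(x,y)=\mathbf E_x\big[p_{t/2}(Y_{t/2},y);\ Y_{t/2}\notin B(x,\rho)\big].
$$
Let $\tau=\tau_{B(x,\rho)}$. The event in this expectation implies $\tau\le t/2$. By the strong Markov property and (4), followed by (5) with radius $R+1$,
$$
I(x,y)\le\mathbf E_x\big[p_{t-\tau}(Y_\tau,y);\ \tau\le t/2\big]\le C\Phi(t)\,\mathbf P_x(\tau\le t/2).
$$
The same applies to $I(y,x)$. Lemma 5 now gives (1) for $x,y$ in any fixed bounded set.

**A distant starting point.** It remains to treat $|y|\le R$ and $|x|>R+2$. Let $\sigma$ be the hitting time of the circle $\{|z|=R+2\}$. For $f\ge0$ supported in $B(0,R+1)$,
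$$
P_tf(x)=\mathbf E_x[P_{t-\sigma}f(Y_\sigma);\ \sigma<t].
$$
Since $p_t(x,\cdot)$ is continuous and $M$ has full support, it follows that
$$
p_t(x,y)\le\sup\{p_s(z,w):\ 0<s\le t,\ |z|=R+2,\ |w|\le R+1\}.
$$
Here $|z-w|\ge1$, so the previous case bounds the supremum by
$$
\sup_{0<s\le t}C\Phi(s)\exp(-cs^{-1/(\beta-1)})\le C\exp\big(-\tfrac c2\,t^{-1/(\beta-1)}\big).
$$
This proves (1) in all cases.

## 5. The lower bound: proof of (c)

If $p_{2t}(x,x)$ is small, then $P_t\psi(x)$ is small for every $\psi$ of small norm. On the other hand, $P_t$ barely changes a cutoff function. We compare these two facts.

Fix a half-open dyadic square $S$, and let constants depend on $S$. For a dyadic square $Q$, let $3Q$ be the union of $Q$ and its eight neighbours. For $t>0$ and $0<v\le\frac12$, we claim that
$$
N:=\Big\{x\in S:\ p_{2t}(x,x)\le\frac1{4v}\Big\}\quad\text{satisfies}\quad M(N)\le C\,\frac tv\log\frac1v .\tag{6}
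$$

Call a dyadic square $Q\subset S$ *heavy* if $M(3Q)>v$. By (V$_+$), heavy squares occur in at most $C\log(1/v)$ generations. Each generation contains at most $9M(3S)/v$ of them. Starting from $S$, repeatedly divide each heavy square into four. This partitions $S$ into at most $Cv^{-1}\log(1/v)$ squares $Q$, each with $M(3Q)\le v$.

For one such square, of side $r$, put $\psi=(1-\operatorname{dist}(\cdot,Q)/r)_+$. Then $\psi=1$ on $Q$, $\|\psi\|^2\le v$ and $\mathcal E(\psi)\le4$. For $x\in N\cap Q$,
$$
P_t\psi(x)=\langle k_t^x,\psi\rangle\le\big(p_{2t}(x,x)\,v\big)^{1/2}\le\tfrac12 .
$$
Chebyshev's inequality and the spectral theorem, with $(1-e^{-t\lambda})^2\le t\lambda$, give
$$
M(N\cap Q)\le4\|\psi-P_t\psi\|^2\le4t\,\mathcal E(\psi)\le16t .
$$
Summing over the partition proves (6).

Now let $\eta>2$, and take $t=2^{-n}$ and $v=n^\eta2^{-n}$ with $n$ large. The bound in (6) is at most $Cn^{1-\eta}$, which is summable. By the Borel–Cantelli lemma and monotonicity in time, for almost every $x\in S$ and all large $n$,
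$$
p_s(x,x)\ge p_{2^{1-n}}(x,x)>\frac{2^n}{4n^\eta}\ge\frac{c}{s(\log(1/s))^\eta}\qquad(2^{-n}<s\le2^{1-n}).
$$
Apply this to all dyadic squares $S$ and to a sequence of exponents decreasing to $2$. Every $\eta>2$ exceeds one of these exponents, so (c) follows. Theorem 2 is proved. ∎

## 6. The mass of discs: proof of Theorem 1

The massive free field $X$ of mass $m_0>0$ has covariance
$$
G(x,y)=\int_1^\infty\kappa(u(x-y))\,\frac{du}u,\qquad\kappa(z)=\frac12\int_0^\infty e^{-m_0^2|z|^2/(2s)-s/2}\,ds .
$$
The function $\kappa$ is continuous, nonnegative and positive definite, with $\kappa(0)=1$. The difference $G(x,y)-\log^+(1/|x-y|)$ is bounded and continuous [GRV1, Section 2.1].

Cut the $u$-integral at points $1=a_0<a_1<\cdots\to\infty$. Take independent continuous centred Gaussian fields with the resulting covariances, and let $X_n$ be the sum of the first $n$. The Liouville measure is the almost sure vague limit
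$$
M=\lim_{n\to\infty}e^{\gamma X_n(x)-\frac{\gamma^2}2\mathbb EX_n(x)^2}\,dx .
$$
We use two classical facts about it.

- The law of $M$ does not depend on $(a_n)$. This is due to Kahane; see [RV, Theorem 2.3].
- $\mathbb E\,M(B(0,1))^q<\infty$ for every real $q<4/\gamma^2$. This is due to Kahane for $q>0$, and to Robert and Vargas, following Molchan, for $q<0$; see [RV, Theorems 2.11 and 2.12].

The volume bounds below are known ([GRV1, Theorem 2.2], [AK, Lemma 3.1]). We include a proof that treats both at once.

**Lemma 6.** *Almost surely,* (V$_+$) *holds for all $0<\alpha<\frac12(2-\gamma)^2$, and* (V$_-$) *holds for all $b>\frac12(2+\gamma)^2$.*

*Proof.* Let $0<r<1$ and make the first cut at $a_1=1/r$. The remaining covariance is $G(x/r,y/r)$. By stationarity and the first fact, $M(B(x,r))$ has the law of
$$
r^2\int_{B(0,1)}e^{\gamma Z(y)-\frac{\gamma^2}2\log(1/r)}\,M(dy),
$$
where $Z$ is a centred Gaussian field of variance $\log(1/r)$, independent of $M$.

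Take $q=\pm2/\gamma$. Then $q<4/\gamma^2$ and $s\mapsto s^q$ is convex. Jensen's inequality for the normalised restriction of $M$ to $B(0,1)$ gives
$$
\mathbb E\,M(B(x,r))^q\le r^{\xi(q)}\,\mathbb E\,M(B(0,1))^q,\qquad\xi(q)=\Big(2+\frac{\gamma^2}2\Big)q-\frac{\gamma^2}2q^2 .
$$
For these two values of $q$ we have $\xi(q)=2+q\theta$, with $\theta=\frac12(2\mp\gamma)^2$. Hence for every $\varepsilon>0$ and $R\ge1$ the series
$$
\sum_{n\ge1}2^{-n\varepsilon}\sum_{x\in2^{-n}\mathbb Z^2,\ |x|\le R+1}\Big(2^{n\theta}M(B(x,2^{-n}))\Big)^q
$$
has finite expectation, and so its terms are almost surely bounded. For the lattice discs, the case $q>0$ gives (V$_+$) with exponent $\frac12(2-\gamma)^2-\varepsilon\gamma/2$. The case $q<0$ gives (V$_-$) with exponent $\frac12(2+\gamma)^2+\varepsilon\gamma/2$.

Every small disc contains, and is contained in, a lattice disc of comparable radius. Let $\varepsilon\downarrow0$ and $R\uparrow\infty$ along sequences. ∎

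Given $\beta>\frac12(2+\gamma)^2$, choose $b$ strictly between these two numbers. Theorem 1 follows from Theorem 2 and Lemma 6. ∎

## 7. Two complements

Neither is needed for Theorem 1.

### Killed kernels and spectral dimensions

The same proof gives the corresponding results of [AK] for the process $Y^U$ killed on leaving a nonempty open set $U$. Fact (S2) holds for $Y^U$ on $L^2(U,M)$, for $\psi$ with compact support in $U$ [FOT, Section 4.4]. Only the following changes are needed.

- In Proposition 4, let $D$ be any disc with closure in $U$, let $K$ be the concentric closed disc of half the radius, and take $f\in C_c(U)$. The map $s\mapsto f(Y^U_s)$ is still continuous. We obtain a jointly continuous kernel $p^U\le p$.
- For the strong Feller property, let $x_n\to x\in U$. The functions $p_t^U(x_n,\cdot)$ converge pointwise and are dominated by the $L^1$-convergent sequence $p_t(x_n,\cdot)$, so they converge in $L^1$.
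- The density $k_t^x$ is nonzero for small $t$, hence for all $t$, because a self-adjoint semigroup is injective. For connected $U$, positivity follows by chaining along a path in $U$.
- In Section 5, use the dyadic squares with $\overline{3S}\subset U$. They cover $U$, so (c) holds for $p^U$.

For bounded $U$, put $Z_U(t)=\int_Up^U_t(x,x)\,M(dx)$. By (5), $Z_U(t)\le CM(U)\Phi(t)$. By (c) and Fatou's lemma, $t(\log(1/t))^\eta Z_U(t)\to\infty$ for $\eta>2$. Thus, as $t\downarrow0$, both $2\log Z_U(t)/\log(1/t)$ and, for almost every $x\in U$, $2\log p^U_t(x,x)/\log(1/t)$ tend to $2$.

### The threshold for $\beta$ is optimal

Andres and Kajino did not expect the threshold $\frac12(2+\gamma)^2$ to be best possible. For the locally uniform estimate (1), it is. The decay at a fixed pair of points is a different question; see [DZZ].

**Proposition 7.** *Almost surely, if $1<\beta<\frac12(2+\gamma)^2$ and $U$ is nonempty and open, then* (1) *fails for every choice of $C,c>0$.*

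*Proof.* Suppose that (1) holds, and let $y\in U$. Fix $\beta'>\beta$ and put $t=r^{\beta'}$. As $r\downarrow0$, we have $\mathbf P_y(|Y_t-y|\ge1)\to0$ by path continuity, and $\mathbf P_y(r\le|Y_t-y|<1)\to0$ by (1). Hence $\frac12\le C\Phi(t)M(B(y,r))$ for small $r$. Letting $\beta'\downarrow\beta$ gives
$$
\limsup_{r\downarrow0}\frac{\log M(B(y,r))}{\log r}\le\beta\qquad\text{for every }y\in U.\tag{7}
$$

This contradicts the known multifractal behaviour of $M$ (see [Bt]); we recall the argument. For $0<a<2$, let $M'$ be the chaos measure of the same field with parameter $-a$. It has full support almost surely. By the Cameron–Martin formula, weighting by $M'(dy)$ shifts the field by $-aG(y,\cdot)$. On $B(y,r)$ this multiplies $M$ by at most $Cr^{a\gamma}$. For $0<q<1$ we have $\mathbb E\,M(B(y,r))^q\le Cr^{\xi(q)}$ [RV, Theorem 2.14]. Therefore
$$
\mathbb E\int_{B(0,R)}M(B(y,r))^q\,M'(dy)\le Cr^{a\gamma q+\xi(q)} .
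$$
Apply Markov's inequality and Borel–Cantelli along $r=2^{-n}$. Almost surely, the left side of (7) is at least $a\gamma+\xi(q)/q$ for $M'$-almost every $y$, and hence on a dense set. As $a\uparrow2$ and $q\downarrow0$ along sequences, this bound tends to $\frac12(2+\gamma)^2$, contradicting (7). ∎
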